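# Galois conjugation changes the topology of simply connected threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conjugate simply connected smooth projective surfaces are homeomorphic, while Schreieder found non-homeomorphic examples in every dimension at least 4. We settle the remaining dimension: a simply connected smooth projective threefold can have arbitrarily many homotopy types among its conjugates. The same holds for canonically polarized threefolds with any prescribed projective fundamental group. We also show that every birational class of dimension at least 4 contains non-homeomorphic conjugate smooth projective varieties. The previous bound was 10, and 4 is optimal.

## 1. Introduction

For a complex variety $X$ and $\sigma\in\operatorname{Aut}(\mathbb C)$, the *conjugate* $X^\sigma$ is obtained by applying $\sigma$ to the equations of $X$. Throughout, isomorphisms of cohomology rings are graded.

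### Known results

Serre [Se] found conjugate smooth projective varieties with different fundamental groups. Abelson [Ab] found non-homeomorphic conjugates with finite fundamental group, and Charles [Ch] found conjugates with different real cohomology algebras. Reed [Re] asked about simply connected varieties. The best results I know of are due to Schreieder [Sc]. He constructed conjugate smooth projective varieties with non-isomorphic even-degree real cohomology algebras

* that are simply connected, in every dimension $\ge4$;
* in every birational class of dimension $\ge10$, and hence, in those dimensions, with any prescribed projective fundamental group.

Conjugate simply connected smooth projective surfaces are homeomorphic by Freedman's theorem [Fr], since conjugation preserves the rank, signature and parity of the intersection form. This leaves dimension three. Shimada's examples built from K3 surfaces [Shi] and the recent character varieties of Shen and Zhang [SZ] are not compact.

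### New results

Let $N$ be any positive integer.

**Theorem A.** There is a simply connected smooth projective threefold over $\overline{\mathbb Q}$, with $b_2=43$, that has $N$ conjugates with pairwise non-isomorphic integral cohomology rings. All its conjugates are birational to one another and have isomorphic rational cohomology algebras.

**Theorem B.** Let $G$ be the fundamental group of a smooth complex projective variety, for example $G=1$. There are $N$ conjugate smooth projective threefolds with fundamental group $G$ and ample canonical bundle whose real cohomology algebras are pairwise non-isomorphic.

**Theorem C.** Every birational class of complex varieties of dimension $n\ge4$ contains $N$ conjugate smooth projective varieties whose real cohomology algebras are pairwise non-isomorphic.

In each theorem the $N$ varieties have distinct homotopy types. The dimension in Theorems A and B is optimal by Freedman's theorem. The bound in Theorem C is optimal because conjugate rational threefolds are diffeomorphic (Proposition 4). Unlike Schreieder's result, Theorem C uses cohomology of odd degree.

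### Method

The starting point is the arithmetical reduction used by Güneş Aktaş [GA], following Degtyarev and Itenberg [DI], to classify simple quartic surfaces. It separates a *configuration* of algebraic classes from its *realization* inside the K3 lattice. A realization is specified by a lattice in the genus of the orthogonal complement and a double coset of gluings.

Conjugation preserves the configuration, but it need not preserve the realization. We attach to a K3 surface with a configuration of curves a threefold whose diffeomorphism type records exactly the realization. This gives Theorem A.

For Theorems B and C we apply the same principle over $\mathbb R$. We make signatures attached to divisor classes into homotopy invariants by blowing up curves. Encoding automorphisms by blowing up their graphs is an idea of Voisin [Vo], applied to conjugate varieties in [Ch, Sc]. Detecting exceptional divisors as points of small rank of a cubic form appears in [CT].

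## 2. Standard facts

Let $Y$ be smooth projective of dimension $n\ge2$, with an ample class $h$. Let $\mathrm{NS}\subset H^2(Y,\mathbb R)$ be the span of the divisor classes, and let $N_1\subset H^2(Y,\mathbb R)^*$ be the span of the curve classes. Let $T(Y)\subset H^2(Y,\mathbb R)$ be the annihilator of $N_1$.

The hard Lefschetz, Lefschetz $(1,1)$ and Hodge index theorems give $N_1=h^{n-2}\mathrm{NS}$ and $H^2(Y,\mathbb R)=\mathrm{NS}\oplus T(Y)$. They also show that

$$(t,t')\mapsto t\,t'h^{n-2}\quad\text{is nondegenerate on }T(Y).\tag{1}$$

Conjugation of cycles identifies the spaces $\mathrm{NS}$ and $N_1$ of $Y$ with those of $Y^\sigma$, preserving intersection numbers. It commutes with blow-ups.

The classes of smooth complete intersections of very ample divisors are Zariski dense in $\mathbb P(N_1)$. These curves have normal bundles of positive degree. Replacing a divisor by a multiple makes the genus arbitrarily large without changing the point of $\mathbb P(N_1)$. For $n\ge3$, finitely many general such curves are disjoint.

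Let $X\to Y$ be the blow-up of a smooth connected centre $Z$ of codimension at least 2. Write $j:E\to X$ and $p:E\to Z$ for the maps on the exceptional divisor, and $e=[E]$. We omit pull-backs from the notation. Then

$$H^2(X)=H^2(Y)\oplus\langle e\rangle,\qquad H^3(X)=H^3(Y)\oplus j_*p^*H^1(Z),$$

$$x\cdot j_*\xi=j_*\big(p^*(x|_Z)\,\xi\big),\qquad j_*\xi\cdot j_*\eta=j_*(\xi\,\eta\,e|_E)\tag{2}$$

for $x\in H^*(Y)$. The class $e$ restricts to $\mathcal O(-1)$ on the fibres of $p$.

In particular, blow up disjoint smooth curves in a threefold, with classes $c_i\in N_1$ and normal bundles of degrees $d_i$. The resulting cubic form is

$$\Big(x+\sum a_ie_i\Big)^3=x^3-3\sum a_i^2\,c_i(x)-\sum d_ia_i^3.\tag{3}$$

We use the theorem of Wall and Jupp [Wa, Ju]. A closed oriented simply connected smooth 6-manifold with torsion-free homology is determined up to diffeomorphism by $b_3$ and by $H^2(-,\mathbb Z)$, equipped with its cubic form, the class $w_2$, and the linear form $p_1$.

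Finally, let $k\subset\mathbb C$ be a finitely generated field. For all large primes $p$, the $p$-th cyclotomic polynomial is irreducible over $k$. Put $\zeta=e^{2\pi i/p}$. For such $p$ and each $j$ prime to $p$, we may therefore choose

$$\sigma_j\in\operatorname{Aut}(\mathbb C/k)\quad\text{with}\quad\sigma_j(\zeta)=\zeta^j.\tag{4}$$

The *signature* of a real quadratic form is its positive index minus its negative index.

## 3. K3 surfaces and Theorem A

Let $S$ be a projective K3 surface. Let $C_1,\dots,C_r\subset S$ be smooth ample curves, with classes $c_i\in L=H^2(S,\mathbb Z)$. Define $X(S,C)$ to be the blow-up of $S\times\mathbb P^1$ along the disjoint curves $C_i\times\{i\}$. It is simply connected, has torsion-free homology, and has $b_2=23+r$.

**Proposition 1.** For two such threefolds $X=X(S,C)$ and $X'=X(S',C')$, the following are equivalent.

1. $X$ and $X'$ are diffeomorphic.
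2. Their integral cohomology rings are isomorphic.
3. There is an isometry $L\to L'$ taking $(c_i)$ to a permutation of $(c_i')$.

*Proof.* Let $f$ be the class of a fibre of $X\to\mathbb P^1$. For $v=x+tf+\sum a_ie_i$ with $x\in L$, formula (3) reads

$$v^3=3t\,x^2-3\sum a_i^2\,(x\cdot c_i)-\sum c_i^2\,a_i^3.\tag{5}$$

The products on the right are taken in $L$.

The implication $1\Rightarrow2$ is clear. Assume 2. We obtain an isomorphism $\varphi:H^2(X,\mathbb Z)\to H^2(X',\mathbb Z)$ preserving the cubic form up to sign. Replacing $\varphi$ by $-\varphi$ if necessary, we may assume that it preserves the form.

At a real point where the gradient of (5) vanishes,

$$x^2=0,\qquad 2tx=\sum a_i^2c_i.$$

If some $a_i\ne0$, then $\sum a_i^2c_i$ lies in the ample cone and has positive square, a contradiction. The real singular locus of the projective cubic therefore consists of the point $[f]$ and the quadric $\{x^2=0\}\subset\mathbb P(L\otimes\mathbb R)$.

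This quadric has no isolated points and spans $L\otimes\mathbb R$. Hence $\varphi(L)=L'$ and $\varphi(f)=\varepsilon f'$ with $\varepsilon=\pm1$. By (5), $\varepsilon\,\varphi(x)^2=x^2$ for $x\in L$. Both lattices have inertia indices $(3,19)$, so $\varepsilon=1$ and $\varphi|_L$ is an isometry.

The kernel of multiplication by $f$ on $H^2(X,\mathbb Z)$ is $K=\mathbb Zf\oplus\bigoplus\mathbb Ze_i$. The cubic form descends to $K/\mathbb Zf$ as $-\sum c_i^2a_i^3$. Its Hessian determinant is a nonzero multiple of $\prod a_i$. By unique factorization and integrality,

$$\varphi(e_i)=\pm e'_{\pi(i)}+k_if'$$

for a permutation $\pi$ and integers $k_i$. Thus $\varphi(e_i)^2=(e'_{\pi(i)})^2$. Since $x\,e_i^2=-x\cdot c_i$, we get $\varphi(x)\cdot c'_{\pi(i)}=x\cdot c_i$ for all $x\in L$. So $\varphi(c_i)=c'_{\pi(i)}$, which proves 3.

For $3\Rightarrow1$, apply Wall–Jupp. The cubic form is (5), and the blow-up formulas give

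$$b_3=\sum(c_i^2+2),\qquad w_2\equiv\sum e_i,\qquad p_1\cdot v=-3\sum x\cdot c_i-48t-\sum c_i^2a_i.$$

All these data are determined by $(L,(c_i))$. ∎

A K3 surface is called *singular* if its Picard number is 20. Its transcendental lattice $T_S$ is even and positive definite of rank two, and is oriented by the period. Besides the global Torelli theorem, we use two results, both restated in [Sü].

* **Shioda–Inose [SI].** The map $S\mapsto T_S$ is a bijection between isomorphism classes of singular K3 surfaces and isomorphism classes of such oriented lattices. Every singular K3 surface is defined over a number field.
* **Shafarevich [Sha].** For each $d$, only finitely many complex singular K3 surfaces have a model over a number field of degree at most $d$.

**Proof of Theorem A.** For $m\ge2$, let $S$ be the singular K3 surface with $T_S=\operatorname{diag}(2m,2m)$. Choose smooth very ample curves $C_1,\dots,C_{20}$ over $\overline{\mathbb Q}$ whose classes form a basis of $\operatorname{Pic}(S)\otimes\mathbb Q$ and have distinct squares. Put $X=X(S,C)$, so that $b_2(X)=43$ and $X^\sigma=X(S^\sigma,C^\sigma)$.

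*The conjugates are birational.* The Picard lattices of $S$ and $S^\sigma$ are isometric, so $T_{S^\sigma}$ has discriminant group $(\mathbb Z/2m)^2$. Its Gram matrix is therefore $2m$ times a positive definite unimodular matrix of size two. Hence $T_{S^\sigma}\cong T_S$. This lattice has an orientation-reversing isometry, so $S^\sigma\cong S$. Thus each $X^\sigma$ is birational to $S\times\mathbb P^1$.

*Their rational cohomology algebras agree.* By Witt's theorem, $c_i\mapsto c_i^\sigma$ extends to an isometry $H^2(S,\mathbb Q)\to H^2(S^\sigma,\mathbb Q)$. By (5), the rational cubic forms agree. Together with $b_3$, the cubic form determines the rational cohomology algebra of a closed simply connected 6-manifold.

*There are many conjugate marked surfaces.* Call $(S,c_1,\dots,c_{20})$ a marked surface. An automorphism of it acts trivially on $\operatorname{Pic}(S)$, hence on the discriminant group of $T_S$. On $T_S$ it is then a signed permutation matrix congruent to the identity modulo $2m\ge4$, so it is the identity. By Torelli, the marked surface has no nontrivial automorphisms.

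Let $\Gamma\subset\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ be the open subgroup stabilizing its isomorphism class. For $\sigma\in\Gamma$, the marked isomorphism $S^\sigma\to S$ is unique. These isomorphisms are therefore defined over $\overline{\mathbb Q}$, satisfy the cocycle condition, and are trivial on an open subgroup. By Weil descent, $S$ has a model over the fixed field of $\Gamma$. Shafarevich's theorem shows that the index $I_m$ of $\Gamma$ tends to infinity with $m$.

*There are many cohomology rings.* Suppose two conjugates of $X$ have isomorphic integral cohomology rings. Proposition 1 gives an isometry between their K3 lattices. It preserves the markings, because the squares $c_i^2$ are distinct, and so it preserves the transcendental lattices.

A complexified transcendental lattice has exactly two isotropic lines, $H^{2,0}$ and $H^{0,2}$. So among any three marked surfaces giving the same ring, two are related by a marked Hodge isometry. It preserves an ample class, and these two are isomorphic by Torelli.

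The conjugates of $X$ thus have at least $I_m/2$ integral cohomology rings. Take $m$ large. ∎

**A concrete pair.** In the proof above the lattice $T_S$ is constant and only the gluing varies. One can also vary the lattice. The lattices

$$\begin{pmatrix}2&1\\1&12\end{pmatrix},\qquad\begin{pmatrix}4&1\\1&6\end{pmatrix}$$

lie in one genus, and only the first represents 2. By a theorem of Shimada and Schütt [Sü], the transcendental lattices of the conjugates of a singular K3 surface exhaust its genus. So the two lattices occur as $T_S$ and $T_{S^\sigma}$ for some $S$ and $\sigma$. For any smooth ample curves $C_i$ spanning $\operatorname{Pic}(S)\otimes\mathbb Q$, Proposition 1 shows that $X(S,C)$ and $X(S,C)^\sigma$ are not homotopy equivalent.

## 4. Real cubic forms and Theorem B

For a $\mathbb Q$-divisor $D$ on a threefold $Y$, let $s(Y,D)$ be the signature of $t\mapsto D\,t^2$ on $T(Y)$.

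**Lemma 2.** Let $Y$ be a smooth projective threefold of Picard number $\rho\ge2$. Suppose that the cubic form vanishes on $T(Y^\sigma)$ for every $\sigma$. Then there is a blow-up $X\to Y$ along disjoint smooth curves with the following property. If the real cubic forms of $X^\sigma$ and $X^\tau$ are isomorphic up to a nonzero factor, then

$$|s(Y^\sigma,D^\sigma)|=|s(Y^\tau,D^\tau)|$$

for every $\mathbb Q$-divisor $D$ on $Y$.

*Proof.* **Step 1: the curves.** Choose $\rho+3$ disjoint smooth complete intersection curves whose classes $c_i$ satisfy:

(a) any $\rho$ of them are linearly independent;

(b) every linear automorphism of $N_1$ permuting the lines $\mathbb Rc_i$ is a scalar.

Both conditions hold on a nonempty Zariski open set of tuples. This is clear for (a). For (b), assume (a) and let a projective transformation $\gamma$ induce a permutation $\pi$. If $\pi$ is the identity, then so is $\gamma$.

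Otherwise choose $i$ with $\pi(i)\ne i$. The $\rho+1$ points with indices other than $i$ and $\pi^{-1}(i)$, together with their images, determine $\gamma$. None of these points is $[c_i]$. So $[c_i]=\gamma^{-1}[c_{\pi(i)}]$ is a rational function of the other points, which confines the tuple to a proper subvariety.

Blow up these curves. Write $V=H^2(Y,\mathbb R)$, $T=T(Y)$ and $\mathcal E=\bigoplus\mathbb Re_i$. For $v=x+\sum a_ie_i$ and $w=y+\sum b_ie_i$, formula (3) gives

$$q_v(w):=v\,w^2=x\,y^2-2\sum a_ib_i\,c_i(y)-\sum u_ib_i^2,\qquad u_i=c_i(x)+d_ia_i.$$

Recall that all $d_i>0$.

**Step 2: we claim that**

$$\{v:\operatorname{rank}q_v\le2,\ v^3\ne0\}=\bigcup_i\mathbb R^\times e_i.\tag{6}$$

One inclusion follows from $q_{e_i}=-b_i\,(d_ib_i+2c_i(y))$ and $e_i^3=-d_i$.

Conversely, let $v$ belong to the left side. Restricting $q_v$ to $\mathcal E$ shows that at most two of the $u_i$ are nonzero.

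At most one index has $u_i=0$ and $a_i\ne0$. Indeed, given two such indices $i,j$, choose $y_i,y_j\in V$ dual to $c_i,c_j$. Then $q_v$ is nondegenerate on the span of $e_i,e_j,y_i,y_j$, which has dimension four.

So at least $\rho$ indices have $u_i=a_i=0$, and hence $c_i(x)=0$. By (a), $x\in T$. Consequently $u_i=d_ia_i$ for all $i$. Also $x^3=0$, so $a_i\ne0$ for some $i$.

If $x\ne0$, use (1) to choose $y\in T$ with $\alpha=xyh\ne0$. We have $xh^2=0$. We also have $xy^2=0$, by polarizing the cubic form on $T$. The Gram matrix of $q_v$ on $h,y,e_i$ is

$$\begin{pmatrix}0&\alpha&*\\ \alpha&0&0\\ *&0&-d_ia_i\end{pmatrix},$$

which is invertible. This is a contradiction, so $x=0$.

Finally, if $a_i$ and $a_j$ were both nonzero with $i\ne j$, then $q_v$ would have rank four on $V\oplus\mathbb Re_i\oplus\mathbb Re_j$. This proves (6). The same proof applies to every conjugate.

**Step 3: conclusion.** Let $\varphi:H^2(X^\sigma,\mathbb R)\to H^2(X^\tau,\mathbb R)$ preserve the cubic forms up to a factor. After rescaling by a real cube root, it preserves them exactly. By (6), it permutes the lines $\mathbb Re_i$. The radicals of the forms $q_{e_i}$ satisfy

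$$\bigcap_i\operatorname{rad}q_{e_i}=T,\qquad \operatorname{rad}q_{e_i}+\mathcal E=\ker c_i\oplus\mathcal E.$$

So $\varphi$ respects $T$ and $\mathcal E$, and the induced map on $H^2/(T\oplus\mathcal E)=N_1^*$ permutes the hyperplanes $\ker c_i$. By (b), this map is a scalar $\lambda\ne0$. That is,

$$\varphi(D^\sigma)\equiv\lambda D^\tau\pmod{T(Y^\tau)\oplus\mathcal E}.$$

Since $w\,t^2=0$ for $w\in T\oplus\mathcal E$ and $t\in T$, we get $D^\sigma t^2=\lambda D^\tau\varphi(t)^2$ on $T(Y^\sigma)$. The two signatures agree up to sign. ∎

**Proof of Theorem B.** By the Lefschetz hyperplane theorem, there is a smooth projective surface $\Sigma$ with fundamental group $G$. Let $k$ be a finitely generated field of definition of $\Sigma$. Choose a prime $p>4N$ for which (4) holds.

**The construction.** Let $F\subset\mathbb P^3$ be the Fermat surface of degree $p$, and let $g$ multiply the coordinate $x_0$ by $\zeta$. Choose a point $o\in F$ and distinct points $z_0,\dots,z_3\in\Sigma$. Blow up $F\times F\times\Sigma$ along the four disjoint surfaces

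$$\Gamma_0=\Delta\times\{z_0\},\qquad\Gamma_1=\operatorname{graph}(g)\times\{z_1\},$$

$$\Gamma_2=F\times\{o\}\times\{z_2\},\qquad\Gamma_3=\{o\}\times F\times\{z_3\}.$$

Let $E_0,\dots,E_3$ be the exceptional divisors. Take a sum $A$ of sufficiently ample classes from the three factors, so that $H=A-\sum E_i$ is very ample. Let $Y$ be a smooth intersection of three members of $|H|$.

By Lefschetz, $\pi_1(Y)=G$, and restriction to $Y$ is an isomorphism of Hodge structures on $H^2$. It follows that

$$T(Y)=T(F)\oplus T(F)\oplus T(\Sigma).$$

Indeed, the right side annihilates all curves and has dimension $b_2(Y)-\rho(Y)$.

Let $t=(t_1,t_2,t_3)\in T(Y)$. Its cube on $Y$ equals $t^3A^3$ on $F\times F\times\Sigma$. A monomial contributing to this number has degree two on each factor and total degree three in the $t_i$. So on some factor it pairs a transcendental class with an ample class, and it vanishes. The same holds for every conjugate, so Lemma 2 applies to $Y$.

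**The signature.** Since $H$ restricts to $\mathcal O(1)$ on the fibres $\mathbb P^3$ of $E_i\to\Gamma_i$, we have $\int_YE_it^2=\int_{\Gamma_i}t^2$. Choose a rational number $r$ with

$$|1-\zeta|<r<|1-\zeta^2|,$$

and put $D=E_0-E_1+r(E_2+E_3)$, restricted to $Y$. With $u=1-g^*$, we obtain

$$D\,t^2=r\,t_1^2+r\,t_2^2+2\,t_1\cdot ut_2=r\Big(t_1+\frac{ut_2}r\Big)^2+\frac{r^2t_2^2-(ut_2)^2}{r}.\tag{7}$$

There are no $g$-invariants in $T(F)$, because $F/\langle g\rangle\cong\mathbb P^2$. So there is an orthogonal decomposition

$$T(F)=\bigoplus_{l=1}^{(p-1)/2}T_l,$$

where $g^*$ has eigenvalues $\zeta^{\pm l}$ on $T_l$. All the $T_l$ have the same dimension $\delta$, because the representation $T(F)$ is defined over $\mathbb Q$.

On $T_l$ we have $(ut)^2=|1-\zeta^l|^2t^2$. The last term of (7) is therefore a positive multiple of the intersection form on $T_1$, and a negative multiple on every other $T_l$. Hence

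$$s(Y,D)=2\operatorname{sign}(T_1).$$

The pair $(Y^{\sigma_j},D^{\sigma_j})$ arises from the same construction with $g^j$ in place of $g$. Thus

$$s(Y^{\sigma_j},D^{\sigma_j})=2\operatorname{sign}(T_l),\qquad jl\equiv\pm1\pmod p.\tag{8}$$

Residues identify $H^{2,0}(F)$ with the forms of degree $p-4$. A monomial of degree $l-1$ in $x_0$ gives the eigenvalue $\zeta^l$, so this eigenvalue has multiplicity $\binom{p-1-l}2$. By the Hodge index theorem, $T_l$ has positive index $2n_l$, where

$$n_l=\binom{p-1-l}2+\binom{l-1}2.$$

Therefore $\operatorname{sign}(T_l)=4n_l-\delta$. For $1\le l<(p-1)/2$ we have $n_l-n_{l+1}=p-1-2l>0$. So (8) takes $(p-1)/2$ distinct values, and at least $N$ distinct absolute values.

Lemma 2 now gives a threefold $X$ with $N$ conjugates $X^{\sigma_j}$ whose real cubic forms are pairwise non-isomorphic, even up to a factor. They all have fundamental group $G$, because $\sigma_j$ fixes $k$.

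**Ampleness.** Choose a very ample divisor $M$ with $K_X+M$ ample. Let $X'\to X$ be the double cover branched along a smooth member of $|2M|$. Then $K_{X'}$ is ample.

The ramification surface $R$ is ample in $X'$ and is isomorphic to the branch surface. By Lefschetz, $\pi_1(X')=\pi_1(R)=\pi_1(X)$, and $H^2(X',\mathbb R)$ injects into $H^2(R,\mathbb R)$. The covering involution fixes $R$ pointwise, so it acts trivially on $H^2(X',\mathbb R)$. Hence $H^2(X',\mathbb R)=H^2(X,\mathbb R)$, with the cubic form doubled.

The same holds for each conjugate. The real cohomology algebra determines the cubic form up to a factor, so the corresponding conjugates of $X'$ prove the theorem. ∎

## 5. Birational classes and Theorem C

Let $W$ be smooth projective of dimension $n\ge4$. Call a divisor $D$ on $W$ *admissible* if $D^\sigma\cdot T(W^\sigma)=0$ in $H^4(W^\sigma,\mathbb R)$ for every $\sigma$.

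Let $\kappa=(\kappa_1,\kappa_2,\kappa_3)$, where each $\kappa_i$ is a product of $n-3$ admissible divisors. Define $s(W,\kappa)$ to be the signature of the quadratic form

$$Q_\kappa(\alpha,\beta,\gamma)=\int_W(\kappa_1\alpha\beta+\kappa_2\alpha\gamma+\kappa_3\beta\gamma)$$

on $H^3(W,\mathbb R)^{\oplus3}$.

**Lemma 3.** There is a blow-up $X\to W$ along disjoint smooth curves such that $H^*(X^\sigma,\mathbb R)\cong H^*(X^\tau,\mathbb R)$ implies

$$|s(W^\sigma,\kappa^\sigma)|=|s(W^\tau,\kappa^\tau)|$$

for all such $\kappa$.

*Proof.* Let $\rho$ be the Picard number of $W$. Choose disjoint smooth curves $C_0,\dots,C_\rho$ such that any $\rho$ of their classes $c_i$ are independent, and such that their genera satisfy

$$b_3(W)<g_0<\dots<g_\rho.$$

Blow them up, and write $H^2(X,\mathbb R)=V\oplus\mathcal E$ as before.

For $v=x+\sum a_ie_i$, consider the alternating form $\int v^{n-3}\alpha\beta$ on $H^3(X,\mathbb R)$. By (2), the summands $H^3(W)$ and $H^1(C_i)$ are mutually orthogonal. On $H^3(W)$ the form depends only on $x$. On $H^1(C_i)$ it is $\pm a_i^{n-3}$ times the intersection form. Its determinant is therefore

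$$P(x)\prod_i a_i^{2g_i(n-3)}.$$

Here $P$ has degree $(n-3)b_3(W)$, and it is nonzero by hard Lefschetz.

Let $\varphi:H^*(X^\sigma,\mathbb R)\to H^*(X^\tau,\mathbb R)$ be an isomorphism. It preserves integration, and hence this determinant, up to nonzero factors. Comparing multiplicities of irreducible factors shows that $\varphi$ preserves each linear form $a_i$ up to a factor. In particular, it respects $V$.

By polarization and hard Lefschetz,

$$\mathcal E=\{v:v\,y^{n-1}=0\text{ for all }y\in V\}.$$

So $\varphi$ respects $\mathcal E$, and hence each line $\mathbb Re_i$.

Since $e_i^{n-1}y=\pm c_i(y)$ for $y\in V$, there are $\lambda_i\ne0$ with $c_i^\tau\circ\varphi=\lambda_ic_i^\sigma$ on $V$. Up to scale, the $c_i$ satisfy exactly one linear relation, and all its coefficients are nonzero. Hence all $\lambda_i$ equal one number $\lambda$. It follows that $\varphi(T(W^\sigma))=T(W^\tau)$, and that

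$$t:=\varphi(D^\sigma)-\lambda D^\tau\in T(W^\tau)$$

for every divisor $D$ on $W$. If $D$ is admissible, then $t\cdot T(W^\tau)=0$, so $t=0$ by (1).

Thus $\varphi(\kappa_i^\sigma)=\lambda^{n-3}\kappa_i^\tau$. So $\varphi$ identifies the forms $Q_\kappa$ of $X^\sigma$ and $X^\tau$ up to a nonzero factor. By (2), the $\kappa_i$ annihilate the new summands of $H^3$. These forms therefore have the same signatures as those of $W^\sigma$ and $W^\tau$. ∎

**Proof of Theorem C.** Let $Z$ be a smooth projective member of the birational class, defined over a finitely generated field $k$. Let $p$ be a large prime for which (4) holds.

**Step 1: a signature on a surface.** Let $C$ be the smooth projective curve $y^2=x^p-1$, with automorphism $g(x,y)=(\zeta x,y)$. Choose $o\in C$. On $S=C\times C$, put $F_1=C\times\{o\}$, $F_2=\{o\}\times C$, and

$$G_1=F_1-F_2,\qquad G_2=\Delta-F_1-F_2,\qquad G_3=\operatorname{graph}(g)-F_1-F_2.$$

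Consider the form $Q=\int_S(G_1\alpha\beta+G_2\alpha\gamma+G_3\beta\gamma)$ on $H^1(S,\mathbb R)^{\oplus3}$.

Write $H^1(S,\mathbb R)=U\oplus U$, where $U=H^1(C,\mathbb R)$ carries the symplectic form $\langle\,,\rangle$. Let $u=g^*$. Restriction to the four curves gives

$$Q=\langle\alpha_1,\beta_1\rangle-\langle\alpha_2,\beta_2\rangle+\langle\alpha_1+u^{-1}\beta_1,\gamma_2\rangle+\langle\alpha_2+u\beta_2,\gamma_1\rangle.$$

Put $\alpha_1'=\alpha_1+u^{-1}\beta_1$ and $\alpha_2'=\alpha_2+u\beta_2$. Then

$$Q=\langle\alpha_1',\gamma_2+\beta_1\rangle+\langle\alpha_2',\gamma_1-\beta_2\rangle-\langle\beta_1,u\beta_1\rangle-\langle\beta_2,u\beta_2\rangle.$$

The first two terms form a hyperbolic summand, of signature zero.

Let $\eta\in H^{1,0}(C)$ be an eigenvector of $u$ with eigenvalue $\mu$. For $a=\eta+\bar\eta$,

$$-\langle a,ua\rangle=2\operatorname{Im}(\mu)\cdot i\int_C\eta\wedge\bar\eta,\qquad i\int_C\eta\wedge\bar\eta>0.$$

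The forms $x^{l-1}dx/y$, for $1\le l\le(p-1)/2$, are an orthogonal eigenbasis with eigenvalues $\zeta^l$. Conjugation by $\sigma_j$ replaces $g$ by $g^j$. The conjugate of $Q$ therefore has signature $4\theta_p(j)$, where

$$\theta_p(j)=\sum_{l=1}^{(p-1)/2}\operatorname{sgn}\sin\frac{2\pi jl}p.$$

For a fixed positive odd $j$, Riemann sums give

$$\lim_{p\to\infty}\frac{\theta_p(j)}p=\int_0^{1/2}\operatorname{sgn}\sin(2\pi jx)\,dx=\frac1{2j}.$$

Fix a set $J$ of $4N^2$ positive odd integers. Take $p>\max J$ so large that the values $\theta_p(j)$, for $j\in J$, are distinct.

**Step 2: placing the surface over a point of $Z$.** Blow up a point $z\in Z$. The exceptional divisor $\mathbb P^{n-1}$ contains a $\mathbb P^3$, and hence a surface birational to $S$. Hironaka's embedded resolution gives a sequence of smooth blow-ups, with centres over $z$, after which the strict transform $\widetilde S$ is smooth. The birational map $\nu:\widetilde S\dashrightarrow C\times C$ is a morphism, since $C$ has positive genus.

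Write each $\nu^*G_i$, up to linear equivalence, as a difference of smooth very ample curves on $\widetilde S$. Blow up these curves successively in the ambient variety. Each is a Cartier divisor on $\widetilde S$. So the strict transform of $\widetilde S$ is unchanged, and the new exceptional divisor cuts out that curve on it.

We obtain a smooth variety $W_0\to Z$ containing $\widetilde S$, and divisors $D_i$ supported over $z$ whose classes restrict to $\nu^*G_i$. Let $W_1$ be the blow-up of $W_0$ along $\widetilde S$, with exceptional class $e$.

For $a=0,1$, the space $T(W_a)$ is the pull-back of $T(Z)$, because smooth blow-ups do not change $b_2-\rho$. Classes pulled back from $H^2(Z)$ restrict to zero over $z$. The same holds for all conjugates. Hence every divisor supported over $z$ is admissible.

**Step 3: comparing signatures.** On $W_1$ put $\kappa_i=D_ie^{n-4}$. By (2), the decomposition

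$$H^3(W_1)=H^3(W_0)\oplus H^1(\widetilde S)$$

splits $Q_\kappa$ into two orthogonal summands, since the cross terms involve classes of degree six on $\widetilde S$.

The exceptional divisor is a $\mathbb P^{n-3}$-bundle over $\widetilde S$, and $\nu^*$ is an isomorphism on $H^1$. So the second summand is $\varepsilon Q$, for a sign $\varepsilon$ depending only on $n$.

If $n\ge5$, the first summand vanishes, again for degree reasons. If $n=4$, it is the form $Q_{(D_1,D_2,D_3)}$ of $W_0$.

After conjugation by $\sigma_j$, let $s_0(j)$ be the signature of the first summand and $s_1(j)$ that of the whole form. Then

$$s_1(j)-s_0(j)=4\varepsilon\,\theta_p(j).$$

The difference takes $4N^2$ values on $J$. So for some $a\in\{0,1\}$, the function $s_a$ takes at least $2N$ values, and hence at least $N$ absolute values. If $n\ge5$, then necessarily $a=1$.

Apply Lemma 3 to $W_a$. The resulting variety $X$ has $N$ conjugates $X^{\sigma_j}$ with pairwise non-isomorphic real cohomology algebras. Each is birational to $Z^{\sigma_j}\cong Z$. ∎

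## 6. Optimality of Theorem C

**Proposition 4.** A smooth projective rational threefold is diffeomorphic to each of its conjugates.

*Proof.* Such a threefold $X$ is simply connected and satisfies $H^2(X,\mathbb Z)=\operatorname{Pic}(X)$. The torsion of $H^3(X,\mathbb Z)$ is a birational invariant [AM], so it vanishes. By Poincaré duality and universal coefficients, the homology of $X$ is torsion-free. The same holds for $X^\sigma$, which is also rational.

Conjugation identifies the Picard groups. It preserves triple intersection numbers, the class $c_1$, the linear form $p_1=c_1^2-2c_2$, and $b_3$. Since $w_2\equiv c_1\pmod 2$, the Wall–Jupp theorem applies. ∎

Conjugate smooth projective rational curves and surfaces are also homeomorphic. So Theorem C fails for the birational class of $\mathbb P^n$ whenever $n\le3$.
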